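\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Zb}{\overline{\mathbb Z}_2}
\newcommand{\cc}{\mathsf c}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Optimal congruences modulo powers of $2$ for Hecke eigenvalues in level $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rustom proved that the level $1$ eigenforms of weight $k$ satisfy $a_\ell\equiv1+\ell^{k-1}\pmod{128}$ for all odd primes $\ell$. We refine this congruence to an identity and find the optimal moduli, which range from $2^7$ to $2^{13}$. This settles a question of Hatada and Serre. We list all systems of eigenvalues away from $2$ modulo $512$, with their multiplicities in each weight. Finally, we prove that the number of such systems modulo $2^m$ is asymptotic to a positive constant times $4^m$. No computer calculation is used.
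\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Kiming, Rustom and Wiese \cite{KRW} conjectured that the eigenforms of a fixed level and all weights have finitely many reductions modulo any prime power. Beyond finiteness, one would like to know which reductions occur and how many there are. We study these two questions for level $1$ and the prime $2$.

\subsection{Congruences between eigenforms}
An \emph{eigenform} is a normalised cuspidal Hecke eigenform of level $1$, with coefficients viewed in $\Zb$. We normalise $v(2)=1$ and $|2|=1/2$. Congruences modulo $2^m$ are taken modulo the ideal $2^m\Zb$. Two eigenforms are congruent \emph{away from $2$} if their coefficients of odd index are congruent.

Hatada \cite{Ha79} showed that $a_\ell(f)\equiv1+\ell\pmod 8$ for odd primes $\ell$. The closest predecessor of our work is the following theorem, proved with modular symbols and a computer.

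\begin{theorem}[Rustom \cite{Ru}]\label{rustom}
If $f$ is an eigenform of weight $k$ and $\ell$ is an odd prime, then $a_\ell(f)\equiv1+\ell^{k-1}\pmod{128}$. The eigenforms fall into finitely many classes modulo $128$.
\end{theorem}

As Rustom explains, that method stops at $128$, because modulo $256$ the weight no longer determines the eigenvalues. Stronger congruences for the single form $\Delta$ are due to Kolberg (see \cite{Sw}). For traces of Hecke operators, periodicity in the weight modulo all prime powers is proved in \cite{BV}. We also recall a question of Hatada \cite{Ha81}, suggested by Serre, in the form given in \cite{Ru}.

\begin{question}\label{HS}
Let $a\le13$. Does $a_\ell(f)\equiv1+\ell\pmod{2^a}$ hold for every eigenform $f$ and every odd prime $\ell\equiv\pm1\pmod{2^{a-1}}$?
\end{question}

Hatada proved this for $a\le5$, and Theorem \ref{rustom} gives it for $a\le7$.

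\subsection{Results and strategy}
Write $k=4n+2\epsilon$ with $\epsilon\in\{0,1\}$, and put
\[
\lambda_f=\frac{a_3(f)-1-3^{k-1}}{128},\qquad
\nu(\ell)=\begin{cases}10&\ell\equiv1\pmod8,\\ 9&\ell\equiv5\pmod 8,\\ \min\{13,\,5+v(\ell+1)\}&\ell\equiv3\pmod4.\end{cases}
\]
Let $\A=\Z_2\langle n,X\rangle$ be the ring of power series whose coefficients tend to $0$. Its unit group is $1+2\A$.

\begin{theorem}\label{A}
For each $\epsilon$ and each odd prime $\ell$ there is $F_\ell\in\A$ such that every eigenform $f$ of weight $k=4n+2\epsilon$ has $\lambda_f\in\Zb$ and
\[a_\ell(f)=1+\ell^{k-1}+2^{\nu(\ell)}\lambda_fF_\ell(n,\lambda_f).\]
In particular, $a_\ell(f)\equiv1+\ell^{k-1}\pmod{2^{\nu(\ell)}}$. For each $f$, the equality
\[v\bigl(a_\ell(f)-1-\ell^{k-1}\bigr)=\nu(\ell)+v(\lambda_f)\]
holds whenever $\ell\not\equiv1\pmod8$ and $\ell\not\equiv-1\pmod{256}$. For every $r$, it also holds for infinitely many $\ell$ in each of the two classes $\pm1\pmod{2^r}$.
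\end{theorem}

In weight $16$ the number $\lambda_f$ is a unit, so the exponents $\nu(\ell)$ are attained.

\begin{corollary}\label{HScor}
The congruence of Question \ref{HS} holds for all $f$ and all $\ell\equiv-1\pmod{2^{a-1}}$ if and only if $a\le13$. It holds for all $f$ and all $\ell\equiv1\pmod{2^{a-1}}$ if and only if $a\le10$.
\end{corollary}

\begin{theorem}\label{B}
The eigenforms of weight $k$ can be numbered $f_1,\dots,f_d$ so that, modulo $512$,
\[
a_\ell(f_i)\equiv1+\ell^{k-1}+\begin{cases}0&\ell\equiv1\pmod4,\\ (-1)^{k/2}\,32(\ell+1)\,i\,(i-\lfloor k/4\rfloor)&\ell\equiv3\pmod4.\end{cases}
\]
\end{theorem}

Modulo $1024$ the eigenvalues need not be congruent to rational integers (see the appendix). They can still be counted. Let $\mathcal N(m)$ be the number of classes of eigenforms of all weights modulo $2^m$, away from $2$. Theorem \ref{rustom} gives $\mathcal N(7)=16$, and Theorem \ref{B} gives $\mathcal N(8)=48$ and $\mathcal N(9)=128$.

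\begin{theorem}\label{C}
All $\mathcal N(m)$ are finite, and there is a constant $\kappa>0$ such that
\[\mathcal N(m)\sim\kappa\,4^m\qquad(m\to\infty).\]
\end{theorem}

We do not evaluate $\kappa$, and our results do not concern the coefficient $a_2$.

In Section \ref{period} we expand modular forms on the supersingular disc, where Hecke operators become sums of rotations. This point of view goes back to Serre \cite{Se} modulo $p$, and has $p$-adic versions in \cite{GK,Ho}. In Section \ref{gen} we regard $T_3$ and $T_5$ as differential operators and show that $T_5$ is an analytic function of $T_3$ and $k$. Theorems \ref{A} and \ref{B} follow in Section \ref{cong}. In Section \ref{ode} we turn the eigenvalue problem for $T_3$ into a second order differential equation, which we treat by Dwork's construction of $p$-adic exponents \cite{Dw}. Theorem \ref{C} is proved in Section \ref{count}. The explicit calculations are collected in Section \ref{calc}.

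\section{Modular forms and the period map}\label{period}

Let $\mathcal O$ be the order of Hurwitz quaternions. Consider the cone of nonzero pure quaternions $p=(p_0,p_1,p_2)$ over $\C_2$ with $\sum p_j^2=0$. A quaternion $\alpha$ acts on it by the rotation $R_\alpha p=\alpha^{-1}p\alpha$. The group $A_4=\mathcal O^\times/\{\pm1\}$ acts by cyclic permutations and even sign changes. For an $A_4$-invariant function $F$, homogeneous of degree $-k/2$, put
\begin{equation}\label{hecke}
T_\ell F=\ell^{k/2-1}\sum_\alpha F\circ R_\alpha,
\end{equation}
where $\alpha$ runs over the $\ell+1$ cosets $\alpha\mathcal O^\times$ of elements of $\mathcal O$ of norm $\ell$.

For a primitive cube root of unity $\omega$, put
\[\Phi=\sum\omega^jp_j^2,\qquad\Psi=\sum\omega^{-j}p_j^2,\qquad\Pi=p_0p_1p_2,\qquad x=(\Psi/\Phi)^3.\]
Then $3p_j^2=\omega^{-j}\Phi+\omega^j\Psi$ and $27\Pi^2=\Phi^3+\Psi^3$. The function $x$ is the quotient map of the projective conic by $A_4$. The functions
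\[e_i=x^ie_0=\Pi^\epsilon\Phi^a\Psi^b,\qquad a=n-\epsilon-3i,\quad b=3i-2n-\epsilon,\]
are invariant of degree $-k/2$. Let $d=\dim S_k$. The forms $E_4^{n-\epsilon-3i}E_6^\epsilon\Delta^i$ with $0\le i\le d$ are a basis of $M_k$, and those with $i\ge1$ are a basis of $S_k$.

\begin{proposition}\label{expansion}
For a suitable choice of $\omega$, there is a linear injection $f\mapsto\phi_f(x)e_0$ on $M_k(\C_2)$ which commutes with $T_\ell$ for odd primes $\ell$. It sends a scalar multiple of $E_4^{n-\epsilon-3i}E_6^\epsilon\Delta^i$ to $\phi_ie_0$, where
\[\phi_i=x^i+\sum_{j\ge1}c_{ij}x^{i-j},\qquad|c_{ij}|\le4^{-j}.\]
\end{proposition}

\begin{proof}
The curves $\mathcal E_u:Y^2+uXY+Y=X^3$ with $|u|<1$ form the universal deformation of the supersingular curve in characteristic $2$, whose endomorphism ring is $\mathcal O$. Crystalline cohomology identifies all $H^1_{\rm dR}(\mathcal E_u)$ with one plane $W$, compatibly with isogenies. The Hodge line defines the analytic, equivariant period map to $\mathbb P(W)$ of \cite[\S\S23, 25]{GH}.

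The disc $U=\{v(u)>1/3\}$ does not depend on the deformation parameter, so it is stable under $(\mathcal O\otimes\Z_2)^\times$. In the Lubin--Tate parameter $u_1$ of \cite{GH}, the period map is $\lim B_j/A_j$, where $A_0=1$, $B_0=u_1$ and
\[A_j=A_{j-1}+\tfrac12u_1^{2^{2j-1}}B_{j-1},\qquad B_j=B_{j-1}+u_1^{4^j}A_j.\]
By induction $|A_j-1|<1$ and $|B_j/u_1-1|<1$ on $U$. Hence $U$ is mapped isomorphically onto an open disc.

The map $w\mapsto w^2$ identifies $(W\setminus0)/\{\pm1\}$ with our cone, and a quaternion $\alpha$ of norm $\ell$ then acts by $\ell R_\alpha$. A form $f\in M_k$ is a function of pairs $(\mathcal E,\varpi)$, where $\varpi$ is a nonzero differential. It therefore gives an invariant function of degree $-k/2$ on the cone over $U$. The isogenies $\psi:\mathcal E'\to\mathcal E$ of degree $\ell$ reduce to the cosets $\alpha\mathcal O^\times$. So the formula $T_\ell f(\mathcal E,\varpi)=\ell^{k-1}\sum_\psi f(\mathcal E',\psi^*\varpi)$ becomes \eqref{hecke}.

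The invariant $j=u^3(u^3-24)^3/(u^3-27)$ identifies $U/A_4$ with $\{v(j)>4\}$. Thus $U$ contains exactly one orbit with stabilisers of order $3$, formed by the simple zeros of $E_4$. It also contains exactly one with stabilisers of order $2$, formed by the simple zeros of $E_6$. The second orbit is $\Pi=0$. The first is $\Phi=0$ or $\Psi=0$, and we choose $\omega$ so that it is $\Phi=0$.

Now $1/x$ is an injective analytic function of $j$, with values $0$ and $-1$ at $0$ and $1728$. Therefore $|1/x|=|j/1728|$ and $U=\{|1/x|<4\}$. The quotient $E_4^{n-\epsilon-3i}E_6^\epsilon\Delta^i/e_i$ is an analytic function of $1/x$ without zeros on this disc, which gives the bound on the $c_{ij}$.
\end{proof}

\section{Hecke operators as differential operators}\label{gen}

Fix $\epsilon$ and regard $n$ as a variable. Note that $y^n\in\Z_2\langle n\rangle$ for $y\in1+4\Z_2$. Let $\theta=x\,d/dx$, so that $\theta x=x(\theta+1)$, and consider the ring
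\[\D=\Bigl\{\sum_{j\in\Z}x^jh_j:\ h_j\in\Z_2\langle n,\theta\rangle,\ h_j\to0\Bigr\}.\]
For each value of $n$ it acts on the Laurent series $\phi$ that converge on $|x|=1$. We identify $\phi$ with $\phi e_0$, and view $a,b$ as elements of $\D$ by replacing $i$ with $\theta$. Conjugation by $\phi(x)\mapsto x^n\phi(1/x)$ gives an involution $\iota$ of $\D$, with $\iota x=x^{-1}$ and $\iota\theta=n-\theta$. It exchanges $a$ and $b$. Write $(y)_r=y(y-1)\cdots(y-r+1)$.

\begin{proposition}\label{explicit}
The operators $T_3$ and $T_5$ of \eqref{hecke} are given by commuting, $\iota$-invariant elements of $\D$. The operator
\[H=(T_3-1-3^{k-1})/128=\sum x^jh_j\]
lies in $\D$, and:
\begin{enumerate}
\item[(i)] $H\equiv\theta(\theta-n)\pmod{2\D}$;
\item[(ii)] for $j\ge1$, $h_j$ is divisible by $2^j(a)_{3j}$ and $h_{-j}$ by $2^j(b)_{3j}$;
\item[(iii)] $h_0(n,i)\equiv(-1)^\epsilon i(i-n)\pmod4$ for $n,i\in\Z_2$;
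\item[(iv)] $T_5\equiv c_5+512H\pmod{1024\D}$ for some $c_5\in\Z_2\langle n\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}See Section \ref{calc}.\end{proof}

Let $\mathcal B=\A\langle x,x^{-1}\rangle$ act on $\D$, with $x$ acting by left multiplication and $X$ by right multiplication by $H$. By (i), $\D/2\D$ is free over $\mathcal B/2\mathcal B$ with basis $1,\theta$. Since $\D$ is complete and torsion-free, it is free over $\mathcal B$ with the same basis.

\begin{proposition}\label{central}
Every $\iota$-invariant $T\in\D$ that commutes with $H$ equals $F(n,H)$ for some $F\in\A$.
\end{proposition}

\begin{proof}
Left multiplication by $\theta$ is a connection on the $\mathcal B$-module $\D$, and right multiplication by $T$ is a horizontal endomorphism. Its trace and determinant are killed by $x\,d/dx$, so they lie in $\A$. By Cayley--Hamilton, $T$ satisfies a monic quadratic equation over $\Z_2\langle n,H\rangle$.

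The ring $\D/2\D$ is a domain graded by powers of $x$, and $H$ has degree $0$ in it. The highest and lowest terms of the quadratic equation show that $T\bmod2$ lies in $\mathbb F_2[n,\theta]$. The $\iota$-invariants of this ring are $\mathbb F_2[n,\theta(\theta-n)]$. Hence $T=F_0(n,H)+2T'$, where $F_0$ is a polynomial and $T'$ satisfies the same hypotheses as $T$. Iterating gives $F$.
\end{proof}

\begin{corollary}\label{five}
There is $F_5\in\A^\times$ with $T_5=1+5^{k-1}+512HF_5(n,H)$.
\end{corollary}

\begin{proof}
By Proposition \ref{central} and (iv), $T_5=c_5+512F(n,H)$ with $F\equiv X\pmod2$. Applying this to $E_k$ gives $c_5+512F(n,0)=1+5^{k-1}$. Take $F_5=(F(n,X)-F(n,0))/X$.
\end{proof}

\begin{corollary}\label{three}
The eigenforms of weight $k$ can be numbered so that $\lambda_{f_i}\equiv(-1)^\epsilon i(i-n)\pmod4$ for $1\le i\le d$.
\end{corollary}

\begin{proof}
Put $y_i=(-1)^\epsilon i(i-n)$. Proposition \ref{expansion}, (ii) and (iii) give $H\phi_i\equiv y_i\phi_i\pmod4$. So the matrix of $H$ on $S_k$ is congruent to $\operatorname{diag}(y_i)$ modulo $4$. Wherever all $|X-y_i|>1/4$, it follows that
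\[\Bigl|\det(X-H)-\prod(X-y_i)\Bigr|<\Bigl|\prod(X-y_i)\Bigr|.\]
The two polynomials therefore have equally many roots in each class modulo $4$.
\end{proof}

\section{Optimal congruences and eigenforms modulo $512$}\label{cong}

We pass from $3$ and $5$ to all primes by means of Galois representations, as Swinnerton-Dyer \cite{Sw} did for $\Delta$. Trace coordinates of the kind used below appear in \cite{Ch}.

Let $\mathcal G$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside $\{2,\infty\}$, and let $\chi$ be the cyclotomic character. By Hatada's congruence, the representation $\rho_f$ attached to an eigenform factors through $\mathcal G$. The Frattini quotient of $\mathcal G$ is $\operatorname{Gal}(\Q(\zeta_8)/\Q)$. Hence $\mathcal G$ is topologically generated by a complex conjugation $\cc$ and $g=\mathrm{Frob}_5$.

Represent $\cc$ by a $2\times2$ matrix of trace $0$ and determinant $-1$, and $g$ by any invertible matrix. By Cayley--Hamilton, the trace of a word $w$ in $\cc,g^{\pm1}$ is a universal polynomial $P_w\in\Z[s,t,\delta^{\pm1}]$ in
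\[s=\tr g,\qquad t=\tr\cc g,\qquad\delta=\det g.\]
For $\mu\ge1$ we have $P_{g^\mu}=V_\mu$ and $P_{\cc g^\mu}=tU_\mu$. Here $V_\mu=y^\mu+z^\mu$ and $U_\mu=(y^\mu-z^\mu)/(y-z)$, where $y+z=s$ and $yz=\delta$. Put $\Xi=s^2-t^2-4\delta$. Direct calculation gives
\begin{equation}\label{sharp}
P_{\cc g\cc g^{-1}}=2+\Xi/\delta,\qquad P_{\cc g\cc g\cc g^{-2}}=st\Xi/\delta^2.
\end{equation}

\begin{lemma}\label{words}
Let $w$ have exponent sum $\mu$ in $g$, and let $e\in\{0,1\}$ be the parity of its exponent sum in $\cc$. Let $e'\in\{0,1\}$ be the parity of $e+\mu$. Then $P_w-P_{\cc^eg^\mu}$ is divisible by $t^es^{e'}\Xi$.
\end{lemma}

\begin{proof}
The difference vanishes on pairs of diagonal matrices, hence on $\Xi=0$. Negating $\cc$ changes the sign of $t$ alone and multiplies the difference by $(-1)^e$. Negating both matrices changes the sign of $s$ alone and multiplies it by $(-1)^{e'}$.
\end{proof}

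\begin{proof}[Proof of Theorem \ref{A}]
Write $\mathrm{Frob}_\ell$ as a limit of words $w$ with $\mu\ge1$. Then $\chi(w)=(-1)^e5^\mu$ tends to $\ell$. Along a subsequence, the $P_w$ converge to some $P_\ell$ in the compact ring $\mathcal R=\Z_2[[s-2,t,\delta-1]]$. This series computes the trace of $\mathrm{Frob}_\ell$ in every $\rho_f$ and in $1\oplus\chi^{k-1}$.

For $\ell=3$, both $e$ and $\mu$ are eventually odd. As $U_\mu=\mu$ at $(s,\delta)=(2,1)$, Lemma \ref{words} shows that $P_3\in t\mathcal R^\times$. So there is a unique continuous homomorphism $\mathcal R\to\A$ with
\[\delta\mapsto5^{k-1},\qquad s\mapsto1+5^{k-1}+512XF_5,\qquad P_3\mapsto1+3^{k-1}+128X.\]
By Corollary \ref{five}, its specialisations at $(n,\lambda_f)$ and $(n,0)$ are evaluation at $\rho_f$ and at $1\oplus\chi^{k-1}$. From now on we work in $\A$, and a superscript $0$ means setting $X=0$.

Every $P$ coming from $\mathcal R$ satisfies $P\equiv P^0\pmod{128X}$. We have $s\in2\A^\times$ and $t\in4\A^\times$, and
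\[s-s^0\in512X\A^\times,\qquad t/t^0\equiv1+\frac{128X}{1+3^{k-1}}\pmod{128X}.\]
Since $\Xi^0=0$, this gives $\Xi\in2^{10}X\A^\times$.

Suppose $e=0$. The identity $\partial V_\mu/\partial s=\mu U_\mu$ and Lemma \ref{words} give $P_w-P_w^0\equiv512\mu X\pmod{1024X}$. In the limit,
\begin{equation}\label{one}
P_\ell-P_\ell^0\in128(\ell-1)X+1024X\A\qquad(\ell\equiv1\bmod4).
\end{equation}

Suppose $e=1$. We have $U_{2\mu}=U_\mu V_\mu$ and $V_\mu\in2\A^\times$, and $U_\mu$ is a unit for odd $\mu$. Hence $U_\mu/U_\mu^0\in1+256X\A$. Also $t^0U_\mu^0=1+\chi(w)^{k-1}$, and $(1+y^{k-1})/(1+y)\equiv2\epsilon-1\pmod{4\A}$ for $y\equiv3\pmod4$, $y\ne-1$. Therefore
\[tU_\mu-t^0U_\mu^0\in32(1+\chi(w))X(1+4\A).\]
Applying Lemma \ref{words} and passing to the limit, we get
\begin{equation}\label{minusone}
P_\ell-P_\ell^0\in32(1+\ell)X(1+4\A)+2^{12+e'}X\A\qquad(\ell\equiv3\bmod4),
\end{equation}
where $e'=1$ exactly when $\ell\equiv7\pmod8$.

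As $P_\ell^0=1+\ell^{k-1}$, formulas \eqref{one} and \eqref{minusone} give the series $F_\ell$. They show that it is a unit unless $\ell\equiv1\pmod8$ or $\ell\equiv-1\pmod{256}$.

Finally, $\lambda_f\ne0$ by Deligne's bound. On the two words in \eqref{sharp}, $\chi$ takes the values $1$ and $-1$. There $\tr\rho_f-1-\chi^{k-1}$ has valuation $10+v(\lambda_f)$ and $13+v(\lambda_f)$ respectively. Chebotarev's theorem gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Reduce \eqref{one} and \eqref{minusone} modulo $512$ and use Corollary \ref{three}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{HScor}]
If $\ell\equiv\pm1\pmod{2^{a-1}}$, then $\ell^{k-1}\equiv\ell\pmod{2^a}$. In the stated ranges $\nu(\ell)\ge a$, so the congruence holds. Outside them, apply the last assertion of Theorem \ref{A} to the eigenform of weight $16$, for which $\lambda_f$ is a unit by Corollary \ref{three}.
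\end{proof}

\begin{corollary}\label{criterion}
Let $m\ge7$. Eigenforms $f,f'$ of weights $k,k'$ are congruent modulo $2^m$ away from $2$ if and only if $k\equiv k'\pmod{2^{m-2}}$ and $\lambda_f\equiv\lambda_{f'}\pmod{2^{m-7}}$.
\end{corollary}

\begin{proof}
The conditions are necessary because $5^{k-1}=a_5^2-a_{25}$. They are sufficient by Theorem \ref{A} and the Hecke relations.
\end{proof}

\section{A family of differential equations}\label{ode}

We keep $\epsilon$ fixed and let $\Sigma$ be the set of pairs $(n,\lambda_f)$. A \emph{point} $P=(n,\lambda)$ is a point of the closed unit polydisc over any complete extension of $\C_2$. The letters $C,c$ denote positive absolute constants, which may change from line to line. We write $\square$ for the set of squares in $\Z_2$.

For Laurent series and elements of $\D$, put $|\sum x^jh_j|_\rho=\max\rho^j|h_j|$, where $|h_j|$ is the Gauss norm. We write $\|\cdot\|_\rho$ for the operator norm on series converging on $|x|=\rho$. Throughout, $1/2<\rho<2$.

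Write $\theta^2=b_0\cdot1+b_1\cdot\theta$ in the $\mathcal B$-module $\D$. By Proposition \ref{explicit}, $|H-\theta(\theta-n)|_\rho<1$. So the isomorphism $\mathcal B^2\to\D$ differs by a map of norm less than $1$ from the isometry defined by $\theta(\theta-n)$. Its inverse is given by a geometric series, whence $|b_0-X|_\rho<1$ and $|b_1-n|_\rho<1$. Applying $\iota$ gives $b_1(x)+b_1(1/x)=2n$, so the constant term of $b_1$ is $n$.

At a point $P$, put
\[\mathcal L_P=\theta^2-b_1\theta-b_0,\qquad\nabla_P=\theta-\begin{pmatrix}0&1\\b_0&b_1\end{pmatrix}.\]
If $b_e=\sum_jb_{e,j}X^j$, then $\mathcal L_P=\sum b_{e,j}\theta^e(H^j-\lambda^j)=Q(H-\lambda)$ with $|Q-1|_\rho<1$. Row and column operations of norm $1$ turn $\nabla_P$ into $\operatorname{diag}(1,\mathcal L_P)$. Hence
\[\beta(P):=\inf_{\phi\ne0}\frac{|(H-\lambda)\phi|_1}{|\phi|_1}=\inf_{u\ne0}\frac{|\nabla_Pu|_1}{|u|_1}.\]

Let $\nabla=\theta-G$ be any system of rank $2$ on $|x|=\rho$, and put
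\[\gamma(\nabla)=1+\inf_{s\ge1}\tfrac1s\log_2\|(\nabla)_s\|_\rho\ge0.\]
The infimum is a limit, because $(\nabla)_s=x^s(x^{-1}\nabla)^s$. The number $2^{-\gamma}$ is the intrinsic generic radius of convergence. It is unchanged by a change of basis or by duality. We use the following facts.
\begin{enumerate}
\item[(R1)] (Dwork--Robba; \cite[Ch.~IV, \S3]{DGS}.) Let $M=\max(1,|G|_\rho)$. Let $Y$ be the solution matrix equal to $1$ at a generic point $x_0$ of $|x|=\rho$. For $s\ge1$, the coefficients of $(x/x_0-1)^s$ in $Y$ and $Y^{-1}$ have norm at most $Ms2^{s\gamma}$. Consequently $\|\binom\nabla s\|_\rho\le Ms2^{s\gamma}$.
\item[(R2)] (\cite[Theorem 11.3.2]{Ke}.) For a system of rank $2$ on an annulus, $\gamma$ is a convex, piecewise affine function of $\log_2\rho$ with slopes in $\frac12\Z$.
\item[(R3)] If $G$ is constant and $\eta$ is the largest distance from an eigenvalue of $G$ to $\Z_2$, then $\gamma$ increases with $\eta$, and $\gamma=\eta$ for $\eta=1,\frac12,\frac14,\dots$. This follows by computing $v((\alpha)_s)$ for the eigenvalues $\alpha$.
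\end{enumerate}

\begin{lemma}\label{holder}
Let $|G|_\rho\le M$, where $M\ge1$, and let $M^2|G'-G|_\rho\le\eta^3\le1$. Then $\gamma(\theta-G')\le\gamma(\theta-G)+3\eta$.
\end{lemma}

\begin{proof}
Put $\gamma=\gamma(\theta-G)$. On the disc $|x/x_0-1|\le2^{-\gamma-\eta}$, (R1) gives $|Y^{\pm1}|\le M/\eta$. Write the solution of the second system as $YZ$, and rescale the disc to $|z|\le1$. Then $dZ/dz=EZ$ with $|E|\le\eta$. Choose an integer $e\ge0$ with $\eta\le2^{-e}\le2\eta$. The recursion for the Taylor coefficients of $Z$ gives
\[\log_2|Z_s|\le\sum_{j\le s}\max(0,v(j)-e)\le s2^{-e}\le2\eta s.\qedhere\]
\end{proof}

Write $\gamma(P,\rho)$ for $\gamma(\nabla_P)$ on $|x|=\rho$, and $\gamma(P)=\gamma(P,1)$. At $P_0=(n,\lambda_f)\in\Sigma$, both $\phi_f(x)$ and $x^n\phi_f(1/x)$ are killed by $\mathcal L_{P_0}$ on $1/2<|x|<2$. They are independent, since their exponents are respectively at most $d$ and at least $n-d>d$. Thus $\gamma(P_0,\rho)=0$, and Lemma \ref{holder} gives
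\begin{equation}\label{near}
\gamma(P,\rho)\le3|P-P_0|^{1/3}\qquad(P_0\in\Sigma).
\end{equation}

The next lemma carries out the construction of \cite{Dw} in a family. Put $w=1/50$.

\begin{lemma}\label{normal}
Let $N$ be a sufficiently large power of $2$. Let $B$ be a closed polydisc, or a closed disc with $n$ fixed, centred at $P_0\in\Sigma$. Suppose that $\gamma(P,\rho)\le1/N$ for $P\in B$ and $|\log_2\rho|\le w$. Then there are analytic functions $\delta,\Lambda$ on $B$ with the following properties.
\begin{enumerate}
\item[(i)] $|\delta|\le N^4$, $|\Lambda|\le N^8$ and $|\delta(P_0)|\ge1$. The Taylor coefficients of $\delta$ and $\Lambda$ at any algebraic point $P_1\in B$ lie in $\Q_2(P_1)$.
\item[(ii)] Put $\Theta=\Lambda/\delta^2$. If $P\in B$ has $n\in\Z_2$ and $|\delta(P)|\ge1$, then any two $y,z$ of the numbers
\[\gamma(P),\qquad\beta(P),\qquad\dist(\Theta(P),\square)\]
satisfy $y\le N^Cz^{1/2}+2^{-cN}$.
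\end{enumerate}
\end{lemma}

\begin{proof}
If $\zeta^N=1$, then $v(\zeta-1)\ge2/N$. By (R1), the series $\zeta^\nabla=\sum_s(\zeta-1)^s\binom\nabla s$ converges uniformly for $P\in B$ and $|\log_2\rho|\le w$, and has norm at most $N$. These operators define an action of $\mu_N$ which commutes with $\nabla$ and is semilinear over $x\mapsto\zeta x$. The projectors $\pi_j=N^{-1}\sum_\zeta\zeta^{-j}\zeta^\nabla$ have norm at most $N^2$ and sum to $1$. They are series in the $\binom\nabla s$ with rational coefficients.

Let $S$ be the matrix with columns $\pi_j\binom10$ and $\pi_{j'}\binom01$, and let $\delta$ be the constant term of $\det S$. The determinants for all pairs $(j,j')$ sum to $1$. So we can choose $(j,j')$ with $|\delta(P_0)|\ge1$.

Let $P$ be as in (ii). Then $1\le|\det S|_\rho\le N^4$ for $|\log_2\rho|\le w$. Hence $\det S$ has $O(\log N)$ zeros on the annulus $|\log_2\rho|\le w/2$. Its zero set is stable under $\mu_N$, so it has no zeros there. In the basis $S$, the connection matrix has norm at most $N^4$ on this annulus.

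Choose $l\equiv j'-j\pmod N$ with $|l|\le N/2$. Since $\nabla$ commutes with $\mu_N$, the diagonal entries of the connection matrix involve only exponents divisible by $N$. The upper and lower entries involve only exponents congruent to $l$ and $-l$. Multiply the second basis vector by $x^{-l}$, and call the new connection matrix $G^*$. Each nonconstant term of $G^*$ comes from an exponent of size at least $N/2$. It is therefore at most $N^42^{-wN/4}$ on $|x|=1$.

The constant term $A'$ of $(\det S)G^*$ is analytic on all of $B$, by Cramer's rule, and $|A'|\le N^4$. Put $\Lambda=(\tr A')^2-4\det A'$. This gives (i).

Put $A=A'/\delta$, so that $\Theta$ is the square of the difference of the eigenvalues of $A$. On $|x|=1$, the system $\nabla_P$ is conjugate to $\theta-A+O(2^{-cN})$ by a matrix which, like its inverse, has norm at most $N^2$. The constant term of $\theta(u)/u$ is an integer for every unit $u$. So $\tr A$ is within $2^{-cN}$ of $n+\Z$.

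Let $\eta$ be the largest distance from an eigenvalue of $A$ to $\Z_2$. The following statements hold up to errors $2^{-cN}$. Lemma \ref{holder} and (R3) give $\eta/2\le\gamma(P)\le2\eta$; in particular $\eta$ is small. By the trace condition, both eigenvalues are at distance $\eta$ from $\Z_2$, and their difference is at distance $\eta/2$. Hence $\eta^2/4\le\dist(\Theta(P),\square)\le\eta$. Finally, $\theta-A$ acts on the coefficient of $x^i$ by $i-A$, so $N^{-C}\eta^2\le\beta(P)\le N^C\eta$. This proves (ii).
\end{proof}

For $P_0=(n,\lambda_0)\in\Sigma$, let $P_r=(n,\lambda_r)$, where $\lambda_r$ is a generic point over $\C_2$ of the disc $|\lambda-\lambda_0|\le2^{-r}$. The absolute value of an analytic function at $\lambda_r$ is thus its supremum on that disc. The following lower bound is the key to Theorem \ref{C}.

\begin{proposition}\label{nondeg}
For all $P_0\in\Sigma$ and $r\ge5$, we have $\gamma(P_r)\ge2^{-Cr^2}$.
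\end{proposition}

\begin{proof}
The function $r\mapsto\gamma(P_r,\rho)$ is convex and nonincreasing, as a limit of such functions. It is at most $1$, and it tends to $0$ by \eqref{near}. Put $r_*=1$ if $n$ is odd and $r_*=4$ if $n$ is even, and put $r'=r_*+1/2$. Let $H_{ij}$ be the matrix of $H$ in the basis $x^i$. Proposition \ref{explicit}(ii) gives $|H_{ij}|\le4^{-|i-j|}$.

\emph{Step 1: $\gamma(P_{r_*},\rho)\le1/2$.} Suppose $n$ is even. At $P_0$, (R1) gives $\|(\nabla)_8\|_\rho\le8|8!|=2^{-4}$. This bound persists at $P_4$ and proves the claim.

Suppose $n$ is odd. Then all $H_{ii}$ and $\lambda_{r_*}$ are divisible by $2$, so $\|\mathcal L\|_\rho\le1/2$ at $P_{r_*}$. Applying $\mathcal L$ to $1$ and $x$ gives $|b_0|_\rho,|b_1-1|_\rho\le1/2$. Hence $\|\nabla(\nabla-1)\|_\rho\le1/2$, as required.

\emph{Step 2: $\gamma(P_r,\rho)=\gamma(P_r)$ for $r\ge r'$ and $|\log_2\rho|\le w$.} By \eqref{near}, $\gamma(P_{12},\rho)<1/4$. Step 1 and convexity in $r$ now give $\gamma(P_r,\rho)\le\frac12-\frac1{88}$ for $r\ge r'$ and all $\rho\in(1/2,2)$. By (R2), a nonzero slope in the range $|\log_2\rho|\le w$ would force a limit of at least $(1-w)/2=\frac12-\frac1{100}$ at one end of the annulus. This is impossible.

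\emph{Step 3: $\gamma(P_{r'})\ge c$.} By Step 2 and Lemma \ref{normal} with a fixed large $N$, it suffices to show that $\beta(P_{r'})\ge1/32$. For odd $n$ this is clear: $H$ is diagonal modulo $4$, and $\lambda_{r'}$ has distance $2^{-3/2}$ from $\C_2$.

Let $n$ be even. Suppose that $\phi=\sum y_jx^j$ is integral, that $y_i=1$, and that $(H-\lambda)\phi\equiv0\pmod{32}$. Then $\lambda\equiv H_{ii}\pmod4$, so $H_{i\pm1,i\pm1}-\lambda\equiv1\pmod2$. By Proposition \ref{explicit}(ii), the entries at distance at least $2$ from the diagonal are divisible by $64$. So are the products $H_{i,i\pm1}H_{i\pm1,i\pm2}$. Using rows $i\pm1$ to eliminate $y_{i\pm1}$ from row $i$, we find
\[\lambda\equiv H_{ii}-\sum_\pm H_{i,i\pm1}H_{i\pm1,i}\pmod{32}.\]
This cannot hold for $\lambda_{r'}$, whose distance from $\C_2$ is $2^{-9/2}$.

\emph{Step 4: iteration.} Fix a large integer $K$, and then a large power $N_0$ of $2$. Put $N_j=N_0^{K^j}$. By Step 3 there is $r_j>r'$ with $\gamma(P_{r_j})=1/N_j$. Convexity bounds the slope of $\gamma(P_r)$ by $1$ in absolute value for $r\ge1$, so $r_1-r_0\ge c$.

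By Step 2, Lemma \ref{normal} applies with $N=N_j$ to the disc of radius $2^{-r_j}$. Put $\Lambda^*=\Lambda-\Theta(P_0)\delta^2$. For $r\ge r_j$ we have $|\delta(P_r)|\ge1$. We claim that $|\Lambda^*(P_r)|$ and $\dist(\Theta(P_r),\square)$ agree up to factors $N^C$ and errors $2^{-cN}$. In one direction, use $\dist(\Theta(P_0),\square)\le2^{-cN}$. In the other, the maximum principle for $\Lambda-t\delta^2$ gives $|\Theta(P_0)-t|\le N^8|\Theta(P_r)-t|$ for every $t\in\square$.

The function $\psi(r)=v(\Lambda^*(P_r))+8\log_2N$ is concave and nonnegative for $r\ge r_j$. For $K$ and $N_0$ large, the claim and Lemma \ref{normal}(ii) give
\[\psi(r_{j+1})\le3K\log_2N,\qquad\psi(r_{j+2})\ge\tfrac13K^2\log_2N.\]
By concavity, $r_{j+2}-r_j\ge\frac K9(r_{j+1}-r_j)$. So the gaps $r_{j+1}-r_j$ grow by a factor of at least $\sqrt K$ at each step, and $r_j\ge cK^{j/2}$. The least $j$ with $r_j\ge r$ therefore has $\log_2N_j\le Cr^2$, which proves the proposition.
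\end{proof}

\section{Counting eigenforms modulo $2^m$}\label{count}

A \emph{box of level $m$} is a coset of $2^{m+3}\Z_2\times2^m\Zb$ in $\Z_2\times\Zb$. Call it \emph{occupied} if it meets $\Sigma$. Let $M(m)=M_\epsilon(m)$ be the number of occupied boxes of level $m$. By Corollary \ref{criterion},
\begin{equation}\label{boxes}
\mathcal N(m+7)=M_0(m)+M_1(m).
\end{equation}

\begin{lemma}\label{finite}
Every $M(m)$ is finite.
\end{lemma}

\begin{proof}
We may assume $m\ge5$. For $n\in\Z_2$, consider the set of $\lambda$ with $\|(\nabla_{(n,\lambda)})_s\|_1\le s|s!|$. It depends only on $n$ modulo $2^s$. It is defined by a common bound on a family of elements of the noetherian ring $\Z_2\langle X\rangle$, so it is a finite union of closed discs. By (R1) it contains the fibre of $\Sigma$ over $n$. On this set $\gamma=O(s^{-1}\log s)$. For $s$ large in terms of $m$, Proposition \ref{nondeg} shows that the discs which meet $\Sigma$ have radius less than $2^{-m}$.
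\end{proof}

Now let $m$ be large and put $L=\lceil C_1(\log m)^2\rceil$, where $C_1$ is a sufficiently large constant.

\begin{proposition}\label{model}
Let $B$ be an occupied box of level $L$ and let $P_1\in B$. There is a polynomial $\Theta(n,\lambda)$ over $\Q_2(P_1)$, of degree at most $m^3$, with the following properties.
\begin{enumerate}
\item[(i)] Its Taylor coefficients of order $j$ at points of $B$ are at most $2^{L(j+1)}$ in absolute value.
\item[(ii)] Let $(n,\lambda)\in B$. Let $F$ be $\partial_\lambda\Theta(n,\cdot)$, or $\Theta(n,\cdot)-t$ with $t\in\Z_2$. Then $F$ has at most $L$ zeros in the fibre of $B$. If $s\ge L$ and $|F(\lambda)|\le2^{-2Ls}$, then $F$ has a zero within $2^{-s}$ of $\lambda$.
\item[(iii)] If $P\in B\cap\Sigma$, then $\dist(\Theta(P),\square)\le2^{-cm^2}$.
\item[(iv)] If $P\in B$ and $\Theta(P)\in\square$, then the box of level $m+1$ containing $P$ is occupied.
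\end{enumerate}
\end{proposition}

\begin{proof}
Choose $P_0=(n_0,\lambda_0)\in B\cap\Sigma$ and a power $N$ of $2$ with $m^2\le N<2m^2$. By \eqref{near}, Lemma \ref{normal} applies to the polydisc of radius $N^{-5}$ about $P_0$. On the polydisc of radius $N^{-10}$ we have $|\delta|\ge1$, so $\Theta$ is analytic and bounded by $N^8$ there.

Define $r$ by $2^{-r}=N^{-10}/2$. Truncate the Taylor series of $\Theta$ at $P_1$ in degree $m^3$. On the polydisc of radius $2^{-r}$, which contains $B$, this changes $\Theta$ by at most $N^82^{-m^3}$. So Lemma \ref{normal}(ii) remains valid there. This gives (i) and (iii).

Write $\Theta=\sum c_j(n)z^j$ with $z=(\lambda-\lambda_0)/2^r$. Then $|c_j|\le N^82^{-j}$. Proposition \ref{nondeg} and Lemma \ref{normal} give $|\Theta(P_r)-\Theta(P_0)|\ge2^{-Cr^2}$. Thus $|c_j(n_0)|\ge2^{-Cr^2}$ for some $j\ge1$. If $C_1$ is large, this persists for every $n$ occurring in $B$. So each $F$ in (ii) has norm at least $2^{-L}$ and Weierstrass degree at most $L$ on $|z|\le1$. Weierstrass preparation gives
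\begin{equation}\label{loj}
|F(\lambda)|\ge2^{-L}\min\bigl(1,\dist(\lambda,F^{-1}(0))\bigr)^L,
\end{equation}
and (ii) follows.

For (iv), let $P=(n,\lambda)$. By Lemma \ref{normal} there is a Laurent polynomial $\phi$ with $|\phi|_1=1$ and $|(H-\lambda)\phi|_1\le2^{-cm^2}$. Let $\lambda'$ be a generic point of the disc of radius $2^{-m-1}$ about $\lambda$. By \eqref{loj} and Lemma \ref{normal}, $\beta(n,\lambda')\ge2^{-3Lm}$.

These estimates persist if we multiply $\phi$ by $x^{2^h}$ with $h$ large, and then replace $n$ by a large positive integer sufficiently close to it in $\Z_2$. By triangular elimination in Proposition \ref{expansion}, $x^i$ is within $4^{-i}$ of $S_k$ for $1\le i\le d$. We may therefore assume that $\phi\in S_k(\C_2)$.

If $H|S_k$ had no eigenvalue in the disc, its resolvent would be analytic there. Its norm would be at least $2^{cm^2}$ at $\lambda$ and at most $2^{3Lm}$ at the generic point $\lambda'$. This contradicts the maximum principle.
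\end{proof}

\begin{lemma}\label{oes}
There is $D\le2^{L^C}$ such that, for a suitable choice of $P_1$ and all integers $s$ with $L\le s\le m$:
\begin{enumerate}
\item[(i)] the zeros of $\Theta\,\partial_\lambda\Theta$ in $B$ meet at most $D2^s$ boxes of level $s$;
\item[(ii)] in any box of level $s$ inside $B$, the points with $\Theta\in\Z_2$ meet at most $D4^{m-s}$ boxes of level $m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q(m)$ be the least integer such that every occupied box of level $m$ contains a point of degree at most $q(m)$ over $\Q_2$. It exists by Lemma \ref{finite}. The zeros in Proposition \ref{model}(ii) form a Galois-stable set over $\Q_2(P_1)$, so they have degree at most $L$ over that field. Parts (ii) and (iii) of that proposition thus give $q(m+1)\le Lq(L)$. By induction $q(m)\le Cm$.

Choose $P_1$ of degree at most $CL$. Every point to be counted is then defined over a field $E\supset\Q_2(P_1)$ of degree at most $CL^2$ over $\Q_2$. By Krasner's count \cite{Kr}, there are at most $2^{L^C}$ such fields.

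Fix $E$ and expand $\lambda$ in a $\Z_2$-basis of its ring of integers. Over $\overline\Q_2$, the equation $\Theta(n,\lambda)=t$ becomes the system $\Theta^\sigma(n,\lambda_\sigma)=t$, indexed by the embeddings $\sigma$ of $E$. Our points are isolated in their fibres over $(n,t)$, so they lie on components of dimension at most $2$. By B\'ezout, the degrees of these components sum to at most $m^{3[E:\Q_2]}$. Forgetting $t$ and rescaling a box increase neither dimension nor degree. In the same way, the zeros of each factor in (i) lie on components of dimension at most $1$, with the same degree bound.

Now apply Oesterl\'e's theorem \cite{Oe}: if the components of an affine algebraic set over $\Q_2$ have dimension at most $j$ and degrees summing to $D'$, then its integral points have at most $D'2^{jh}$ reductions modulo $2^h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Fix a polynomial $\Theta$ as in Lemma \ref{oes} for each occupied box of level $L$. Call a box of level $m$ \emph{regular} if it contains some $P\in\Sigma$ with $|\Theta(P)|\ge2^{-m/3}$ and $|\partial_\lambda\Theta(P)|\ge2^{-m/3}$.

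\emph{A regular box contains exactly four occupied boxes of level $m+1$.} Choose $t_0\in\square$ nearest to $\Theta(P)$. For $P+u$ in the box, Proposition \ref{model}(i) and (iii) give
\[|\Theta(P+u)-t_0-d\Theta_P(u)|\le2^{3L-2m},\qquad|d\Theta_P(u)|\le2^{2L-m}.\]
The set $V=\{u\in\Q_2\times\overline\Q_2:d\Theta_P(u)\in\Q_2\}$ is a plane over $\Q_2$. A lattice in a plane contains its double with index $4$. So $P+V$ meets exactly four boxes of level $m+1$ inside our box.

If $P+u\in\Sigma$, then $d\Theta_P(u)$ is within $2^{3L-2m}$ of $\Z_2$. Thus $u$ is within $2^{-3m/2}$ of $V$, and $P+u$ lies in one of those four boxes.

Conversely, let $u\in V$, with $P+u$ in the box. Then $t=t_0+d\Theta_P(u)$ lies in $t_0(1+8\Z_2)\subset\square$. By Hensel's lemma in $\lambda$, the equation $\Theta=t$ has a solution within $2^{-3m/2}$ of $P+u$. By Proposition \ref{model}(iv), all four boxes are occupied.

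\emph{The other boxes contribute little.} Put $s=\lfloor m/(6L)\rfloor$. Let $P\in\Sigma$ lie in a box of level $m$ that is not regular. By Proposition \ref{model}(ii), $P$ shares its box of level $s$ with a zero of $\Theta\,\partial_\lambda\Theta$. By (ii) and (iii), it shares its box of level $m+1$ with a point where $\Theta\in\Z_2$. By Lemma \ref{oes}, such points $P$ occupy at most $M(L)D^24^m2^{-s}$ boxes of level $m+1$.

Put $\kappa_m=M(m)/4^m$. For large $m$ we have shown that
\[|\kappa_{m+1}-\kappa_m|\le\kappa_L4^LD^22^{-s}\le\kappa_L2^{-\sqrt m}.\]
Since $L\le m$ and $\prod(1+2^{-\sqrt m})$ converges, the sequence $\kappa_m$ is bounded. It therefore has a limit $\kappa_\infty$, and $|\kappa_m-\kappa_\infty|\le C2^{-\sqrt m/2}$.

\emph{The limit is positive.} Fix $(n_0,\lambda_0)\in\Sigma$, its box $B$ of level $L$, and $t_0\in\square$ nearest to $\Theta(n_0,\lambda_0)$. Consider the pairs $(n,t)\in\Z_2\times\square$ congruent to $(n_0,t_0)$ modulo $2^{3L^2}$. They form a set of Haar measure at least $2^{-CL^2}$ in $\Z_2^2$.

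For each such pair, Proposition \ref{model}(i) and (ii) give $(n,\lambda)\in B$ with $\Theta(n,\lambda)=t$. By (iv), the box of level $m$ containing this point is occupied. By (i), one box of level $m$ accounts for a set of pairs of measure at most $2^{2L}4^{-m}$. Hence $\kappa_m\ge2^{-CL^2}$. For large $m$ this exceeds $C2^{-\sqrt m/2}$, so $\kappa_\infty>0$. The theorem follows from \eqref{boxes}.
\end{proof}

\section{Calculating $T_3$ and $T_5$}\label{calc}

This section proves Proposition \ref{explicit}. By unique factorisation of Hurwitz quaternions, $T_3T_5$ and $T_5T_3$ both equal the sum \eqref{hecke} over the elements of norm $15$. So the operators commute.

Let $\av{\cdot}$ denote the average over $A_4$, and put $q_j=\Pi/p_j$. Averaging over the even sign changes kills a monomial in the $p_j$ unless its three exponents have the same parity. The remaining monomials are evaluated with
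\[3p_j^2=\omega^{-j}\Phi+\omega^j\Psi,\qquad9q_j^2=\omega^j\Phi^2-\Phi\Psi+\omega^{-j}\Psi^2,\qquad q_0q_1q_2=\Pi^2.\]
Where $|\Phi|=|\Psi|=1$ we have $|p_j|\le1$, so the binomial expansions below converge.

\subsection{The operator $T_3$}
The cosets of norm $3$ are represented by $\mathbf i\pm\mathbf j\pm\mathbf k$. Their rotations are the four $A_4$-conjugates of $R:p_j\mapsto\frac23(p_0+p_1+p_2)-p_j$. Put
\[y=\Phi^{-1}\sum\omega^jq_j,\qquad z=\Psi^{-1}\sum\omega^{-j}q_j,\qquad\tau=\Pi^{-1}\sum p_j^3.\]
Substitution gives
\[\Phi\circ R=-\tfrac13\Phi(1-4y),\quad\Psi\circ R=-\tfrac13\Psi(1-4z),\quad\Pi\circ R=\tfrac19\Pi(1-\tfrac{10}3\tau).\]
Therefore
\begin{equation}\label{T3}
T_3=3^{\epsilon-1}(-27)^n\sum_{r,s\ge0}4(-4)^{r+s}m_{r,s}\binom ar\binom bs,
\end{equation}
where $m_{r,s}=\av{(1-\frac{10}3\epsilon\tau)y^rz^s}$.

The averages $\av{y^rz^s}$ and $\av{\tau y^rz^s}$ are forms of degree $r+s$ in $\Phi,\Psi$ over $\Z[\omega,1/3]$, divided by $\Phi^r\Psi^s$. So they are Laurent polynomials in $x$ with exponents in $[-s/3,r/3]$. Both $p_1\leftrightarrow p_2$ and $\omega\mapsto\omega^2$ exchange $y$ with $z$, invert $x$ and fix $\tau$. Hence the coefficients lie in $\Z[1/3]$, and $\iota m_{r,s}=m_{s,r}$. We need these values:
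\begin{gather*}
\av y=\av\tau=\av{y^2z}=0,\qquad\av{y^2}=-\av{yz}=\tfrac13,\\
\av{\tau y}=1,\qquad\av{\tau y^2}=-\av{\tau yz}=\tfrac23,\\
\av{y^3}=\tfrac29(1+x),\qquad\av{y^4}=\tfrac19+\tfrac4{27}(1+x).
\end{gather*}

For $r+s\ge1$, the $(r,s)$ term of the sum in \eqref{T3} lies in $2^{r+s+3}\Z_2[x^{\pm1}](a)_r(b)_s$. So $T_3$ is an $\iota$-invariant element of $\D$. The listed values show that the terms with $r+s\ge3$ also lie in $2^8\Z_2[x^{\pm1}](a)_r(b)_s$, except for the contribution of the constant $1/9$ in $m_{4,0}$ and $m_{0,4}$. For $j\ge1$, the power $x^j$ requires $r\ge3j$, and $x^{-j}$ requires $s\ge3j$. As $\max(8,3j+3)\ge7+j$, this proves (ii).

Modulo $256\D$, the sum in \eqref{T3} is
\[4+\tfrac{160}3\epsilon(a+b)+\tfrac{32}3\bigl(1-\tfrac{20}3\epsilon\bigr)\bigl((a-b)^2-a-b\bigr)+128(n^2+n^4).\]
The last summand is the exceptional contribution. The others are exactly the terms with $r+s\le2$. Now $a+b=-n-2\epsilon$ and $(a-b)^2=9n^2+36\theta(\theta-n)$. So the sum is congruent to $128(3-20\epsilon)\theta(\theta-n)+Q_\epsilon$, where
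\[Q_0=4+96n+224n^2+128n^4,\qquad Q_1=4+96n^2+128n^4.\]
On the other hand, the $2$-adic logarithm $l=\log(-3)$ is congruent to $-12$ modulo $64$, and
\[\frac{1+3^{k-1}}{3^{\epsilon-1}(-27)^n}=\sum_{j\ge0}\bigl(3^{1-\epsilon}(-3)^j+3^\epsilon\bigr)\frac{l^jn^j}{j!}\equiv Q_\epsilon\pmod{256}.\]
Here the terms with $j\ge5$ have valuation at least $j+3$. This proves (i).

When $a$ and $b$ are integers, all terms of \eqref{T3} with $r+s\ge3$ are divisible by $512$. Hence $h_0(n,i)\equiv h_0(n,0)+(-1)^\epsilon i(i-n)\pmod4$. By (ii), $H\phi_0\equiv h_0(n,0)\phi_0\pmod4$. Since $H$ kills $M_k/S_k$, we get $h_0(n,0)\equiv0\pmod4$ for positive integers $n$. Statement (iii) follows by continuity.

\subsection{The operator $T_5$}
The cosets of norm $5$ are represented by $2\pm\mathbf i$, $2\pm\mathbf j$ and $2\pm\mathbf k$. Their rotations are the six $A_4$-conjugates of
\[R:(p_0,p_1,p_2)\mapsto\bigl(p_0,\tfrac15(3p_1+4p_2),\tfrac15(3p_2-4p_1)\bigr).\]
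Put $y=\Phi-\Psi$ and $z=(\omega-\omega^2)q_0$, so that $3z^2=-(\Phi^2-\Phi\Psi+\Psi^2)$. Then $\Phi\circ R=\Phi+\eta$, $\Psi\circ R=\Psi-\eta$ and $\Pi\circ R=\xi\Pi$, where
\[\eta=\tfrac8{25}(3z-2y),\qquad\xi=-\tfrac1{25}(7+12y/z).\]
Therefore
\[T_5=6\cdot5^{k/2-1}\sum_{r,s\ge0}(-1)^s\av{\xi^\epsilon\eta^{r+s}\Phi^{-r}\Psi^{-s}}\binom ar\binom bs.\]
The average keeps the part that is even in $z$, and then the powers of $\Psi/\Phi$ with exponent divisible by $3$. This shows that $T_5\in\D$. The symmetry $\Phi\leftrightarrow\Psi$, $z\mapsto-z$ shows that it is $\iota$-invariant.

The even part of $\xi^\epsilon\eta^j$ is divisible by $8^j$, and for $j=3$ it is divisible by $2^{10}$. So the terms of $T_5$ with $r+s\ge3$ lie in $1024\D$. For $j=0$ the even part is a constant, and for $j=1$ it is a constant multiple of $y$. These contribute a function of $a+b$, hence of $n$ alone.

For $j=2$, the even part is congruent modulo $2^{10}$ to a unit of $\Z_2$ times
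\[64(9z^2+4y^2)=64(\Phi^2-5\Phi\Psi+\Psi^2).\]
Modulo $1024\D$, this contributes a unit of $\Z_2\langle n\rangle$ times
\[128\Bigl(\binom a2+\binom b2+5ab\Bigr)=128\binom{a+b}2+512ab.\]
Since $ab+9\theta(\theta-n)\in\Z[n]$, statement (iv) follows from (i). \qed

\appendix
\section{Example}
In weight $30$ we have $n=7$ and $\epsilon=1$. Theorem \ref{B} gives $a_3\equiv1+3^{29}+256\equiv148\pmod{512}$ for both eigenforms. This agrees with the classical values
\[a_3=-2483820\pm2^8\cdot207\sqrt{51349}.\]
Since $51349\equiv5\pmod8$, these numbers are at distance exactly $2^{-9}$ from $\Z_2$. Thus $512$ is the largest power of $2$ modulo which all systems of eigenvalues away from $2$ take rational integer values.

\end{document}
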